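\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{rem}[thm]{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\pf}{\noindent{\bfseries Proof. }}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\be}{{\bf e}}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\e}{\epsilon}
\newcommand{\de}{\delta}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\ot}{\otimes}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}
\title[$R$ matrix for generalized quantum groups]
{An elementary approach to the $R$ matrix\\ for generalized quantum groups of type $A$}
\author{Claude}
\date{Autonomous unpublished manuscript}

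\begin{abstract}
Kwon and Yu proved that a tensor product of two modules of fundamental type over the
generalized quantum group $\U(\e)$ of type $A$ carries a unique $R$ matrix, for every
parity sequence $\e$. We give a short and self-contained proof. The irreducibility of the
tensor product, which is the main difficulty, is reduced to the computation of one matrix
coefficient. It is obtained for all spectral parameters outside an explicit finite set,
and the same coefficient gives the spectral decomposition.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

To each sequence $\e=(\e_1,\dots,\e_n)$ of $0$'s and $1$'s, Kuniba, Okado and Sergeev
\cite{KOS} attached a Hopf algebra $\U(\e)$, the generalized quantum group of type $A$.
Constant sequences give quantum affine algebras of type $A_{n-1}^{(1)}$. The others give
affine counterparts of quantum $\mathfrak{gl}_{M|N}$, and the order of the entries records a
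choice of Borel subalgebra. The basic finite-dimensional $\U(\e)$-modules are the
$q$-supersymmetric powers $\W_{l,\e}(x)$ of the natural representation.

An $R$ matrix on $\W_{l,\e}(x)\ot\W_{m,\e}(y)$ is constructed in \cite{KOS} from the
tetrahedron equation. Its uniqueness depends on the irreducibility of the tensor product,
which is proved there when $\e=(1,\dots,1,0,\dots,0)$. Kwon and Yu \cite{KY} settled the case
of arbitrary $\e$. They construct homomorphisms between generalized quantum groups of
different ranks and the associated truncation functors, use them to add arrows to the crystal
of $\W_{l,\e}(1)\ot\W_{m,\e}(1)$, and show that the enlarged graph is connected. Their
irreducibility theorem is in turn quoted in the later treatment of the $R$ matrix by Kwon and
Lee \cite{KL1}.

The aim of this paper is to prove the theorem of Kwon and Yu directly from the formulas which
define the modules. We show that $\W_{l,\e}(x)\ot\W_{m,\e}(y)$ is irreducible whenever
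$x/y\neq q^{\pm(l+m-2t+2)}$ for $1\le t\le\min\{l,m\}$ (Theorem \ref{thm:irr}), and that
there is then a unique normalized $R$ matrix (Theorem \ref{thm:R}). This contains
\cite[Theorem 4.8, Corollary 4.9, Theorem 4.10]{KY}. We use no crystal base, truncation,
Schur-Weyl duality or tetrahedron equation, and no result on the homogeneous case.

The argument for irreducibility is the following. Since the Dynkin diagram is a cycle, we may
rotate it so that $\e_1=0$, unless all the entries are $1$. Take a vector $v$ of largest weight
in a non-zero submodule. It is killed by $e_1,\dots,e_{n-1}$, and these equations relate its
coefficients two at a time. They determine what happens when one unit of weight is moved from
the first position to the last occupied one. A product $F$ of $f_i$'s brings this unit back
along the other side of the cycle. One coefficient of $Fv$ is then a sum of two explicit
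terms, which cancel for only one value of $x/y$. So the submodule contains the top vector, and
a duality finishes the proof.

The idea of passing between singular vectors with the help of the affine node is not new. The
closest earlier argument is \cite[Section 6]{KOS}; see also \cite{J,DGLZ} and, for oscillator
representations, \cite{KL2}. What we add is the observation that after a rotation a single
coefficient suffices for every $\e$, so that the tensor product need not be decomposed over
the finite type subalgebra. Our bilinear form is a version of the polarization in
\cite{BKK,KO}, and the use of duality to deduce irreducibility is standard (cf.~\cite{AK}).
For existence one could quote \cite{KOS}, as is done in \cite{KY}. To be self-contained we
instead apply the classical fusion procedure \cite{KRS,J} to the Perk-Schultz matrix
\cite{PS}. This has been carried out for quantum affine superalgebras in \cite{Z,ABW}.

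Section \ref{sec:GQG} fixes notation. Section \ref{sec:irr} proves the irreducibility, and
Section \ref{sec:R} the main theorem. In Section \ref{sec:spec}, which is not needed for the
main theorem, we read off the spectral decomposition.

\section{Generalized quantum group and modules of fundamental type}\label{sec:GQG}

\subsection{The algebra $\U(\e)$}
Let $\Bbbk=\Q(q)$, $[k]=(q^k-q^{-k})/(q-q^{-1})$ and $[k]!=[1]\cdots[k]$. Fix $n\ge4$ and
$\e\in\{0,1\}^n$, and let $M$ be the number of $0$'s in $\e$. We call a position
$j\in\{1,\dots,n\}$ {\em even} if $\e_j=0$ and {\em odd} if $\e_j=1$, and put $q_j=q$ and
$q_j=-q^{-1}$, respectively. In both cases $q_j-q_j^{-1}=q-q^{-1}$. Let $I=\{0,\dots,n-1\}$
and $\mathring I=I\setminus\{0\}$, and read subscripts modulo $n$. Let $\be_1,\dots,\be_n$ be
the standard basis of $\Z^n$, and $\al_i=\be_i-\be_{i+1}$. We order $\Z^n$ lexicographically,
so that $\al_i>0$ for $i\in\mathring I$.

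The Hopf algebra $\U(\e)$ is generated over $\Bbbk$ by $\omega_j^{\pm1}$ $(1\le j\le n)$ and
$e_i,f_i$ $(i\in I)$. Its relations are listed in \cite[Definition 2.1]{KY}. They include
$[e_i,f_j]=0$ for $i\neq j$, and the Serre-type relations will play no role. With
$k_i=\omega_i\omega_{i+1}^{-1}$, the comultiplication is
\begin{equation*}
\Delta(\omega_j)=\omega_j\ot\omega_j,\quad
\Delta(e_i)=e_i\ot1+k_i^{-1}\ot e_i,\quad
\Delta(f_i)=f_i\ot k_i+1\ot f_i .
\end{equation*}

\subsection{Modules of fundamental type}
We say that $a\in\Z^n$ is {\em admissible} if $a_j\ge0$ for all $j$ and $a_j\le1$ for odd $j$.
Its {\em degree} is $a_1+\dots+a_n$. For $l\ge0$ and $x\in\Bbbk^\times$, the $\U(\e)$-module
$\W_l(x)=\W_{l,\e}(x)$ of \cite{KOS} has a basis $\ket a$ indexed by the admissible $a$ of
degree $l$, and
\begin{equation*}
e_i\ket a=x^{\de_{i0}}[a_{i+1}]\ket{a+\al_i},\quad
f_i\ket a=x^{-\de_{i0}}[a_i]\ket{a-\al_i},\quad
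\omega_j\ket a=q_j^{a_j}\ket a .
\end{equation*}
Here and below, a symbol with a non-admissible label is zero. (Our $\ket a$ is
$q^{\sum_{i<j}a_ia_j}$ times the basis vector used in \cite{KY}.) We consider only those $l$
for which $\W_l(x)\ne0$, and denote by $\La_l$ the largest admissible element of degree $l$.

Fix $l,m\geq 0$. Put $\cH(x,y)=\W_l(x)\ot\W_m(y)$, $z=x/y$ and $\ket{a,b}=\ket a\ot\ket b$.
Then
\begin{align}
e_i\ket{a,b}&=x^{\de_{i0}}[a_{i+1}]\ket{a+\al_i,b}
 +y^{\de_{i0}}q_i^{-a_i}q_{i+1}^{a_{i+1}}[b_{i+1}]\ket{a,b+\al_i},\label{eq:e}\\
f_i\ket{a,b}&=x^{-\de_{i0}}q_i^{b_i}q_{i+1}^{-b_{i+1}}[a_i]\ket{a-\al_i,b}
 +y^{-\de_{i0}}[b_i]\ket{a,b-\al_i}.\label{eq:f}
\end{align}
The {\em weight} of $\ket{a,b}$ is $a+b$. The $\omega_j$'s separate weights, so every
submodule is the sum of its weight spaces. The space of weight $\La_l+\La_m$ is spanned by
$u_{l,m}=\ket{\La_l,\La_m}$.

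\subsection{Rotation and duality}
Let $\e'=(\e_2,\dots,\e_n,\e_1)$. The bijection
\begin{equation}\label{eq:rot}
\W_{l,\e}(x)\longrightarrow\W_{l,\e'}(x),\qquad
\ket a\longmapsto x^{a_1}\ket{(a_2,\dots,a_n,a_1)}
\end{equation}
carries the operators $e_i,f_i,\omega_i$ to $e_{i-1},f_{i-1},\omega_{i-1}$. The same holds on
tensor products, since $\Delta$ has the same form for all $i$.

Next, define a non-degenerate pairing of $\cH(x,y)$ with $\cH(x^{-1},y^{-1})$ by declaring
the vectors $\ket{a,b}$ to be orthogonal, with square lengths
\begin{equation}\label{eq:form}
g(a,b)=\prod_{j=1}^n[a_j]!\,[b_j]!\,q_j^{a_jb_j}.
\end{equation}

\begin{lem}\label{lem:dual}
Under this pairing $e_i$, $f_i$, $\omega_j$ are adjoint to $f_i$, $e_i$, $\omega_j$,
respectively. In particular, if $X$ is a submodule of $\cH(x,y)$, then $X^\perp$ is a
submodule of $\cH(x^{-1},y^{-1})$.
\end{lem}
\pf Compare \eqref{eq:e} with \eqref{eq:f}, using
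\begin{equation*}
\frac{g(a+\al_i,b)}{g(a,b)}=\frac{[a_i+1]}{[a_{i+1}]}\,q_i^{b_i}q_{i+1}^{-b_{i+1}},\qquad
\frac{g(a,b+\al_i)}{g(a,b)}=\frac{[b_i+1]}{[b_{i+1}]}\,q_i^{a_i}q_{i+1}^{-a_{i+1}},
\end{equation*}
which hold whenever the labels are admissible. \qed

\section{Irreducibility of $\W_l(x)\ot\W_m(y)$}\label{sec:irr}

\subsection{Singular vectors}
Up to rotation, every $\e$ is of one of the following two kinds, and we assume this until
Theorem \ref{thm:irr}:
\begin{itemize}
\item[(A)] $\e_1=0$, in which case $\La_l=l\be_1$;
\item[(B)] $\e=(1,\dots,1)$, in which case $\La_l=(1^l,0^{n-l})$.
\end{itemize}
Among the admissible $a$ of degree $l$, only $\La_l$ satisfies $e_i\ket a=0$ for all
$i\in\mathring I$. This is clear in case (B). In case (A), if $j>1$ is minimal with $a_j>0$,
then $e_{j-1}\ket a\ne0$.

A non-zero weight vector is {\em singular} if it is killed by $e_i$ for all $i\in\mathring I$.
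Let $v=\sum_ac(a)\ket{a,\mu-a}$ be singular of weight $\mu$, where $c(a)=0$ unless $a$ and
$\mu-a$ are admissible. Suppose that $i\in\mathring I$, that $a$ and $b=\mu-a$ are admissible,
and that $e_i\ket b\ne0$. By \eqref{eq:e}, the vanishing of the coefficient of
$\ket{a,b+\al_i}$ in $e_iv$ reads
\begin{equation}\label{eq:two}
[a_{i+1}+1]\,c(a-\al_i)=-q_i^{-a_i}q_{i+1}^{a_{i+1}}[b_{i+1}]\,c(a).
\end{equation}

\begin{lem}\label{lem:sing}
We have $c(\La_l)\neq0$. Put $b=\mu-\La_l$, and suppose that $b\ne\La_m$. Then there are
positions $p<r$ such that the following holds with $\beta=\be_p-\be_r$.
\begin{itemize}
\item[(A)] $p=1$ and $b=(m-t,1^{r-2},b_r,0^{n-r})$, where the positions $2,\dots,r-1$ are odd,
$b_r\ge1$, and $t=r-2+b_r$ satisfies $1\le t\le\min\{l,m\}$. Moreover
$$c(\La_l-\beta)=-q^{r-2-l}[b_r]\,c(\La_l).$$
\item[(B)] $b=(1^{p-1},0^{l-p+1},1^{m-p+1},0^{n-r})$, where $1\le p\le\min\{l,m\}$ and
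$r=l+m-p+1$. Moreover
$$c(\La_l-\beta)=q^{r-p}c(\La_l).$$
\end{itemize}
\end{lem}
\pf Let $a$ be largest with $c(a)\ne0$. If $e_i\ket a\neq0$ for some $i\in\mathring I$, then
$\ket{a+\al_i,\mu-a}$ occurs in $e_iv$ with the coefficient $[a_{i+1}]c(a)\ne0$, which is
impossible. Hence $a=\La_l$. The same argument in the second factor gives $c(\mu-\La_m)\ne0$.
Furthermore, \eqref{eq:two} with $a=\La_l$ shows that
\begin{equation}\label{eq:b}
e_i\ket b=0\quad\text{for every $i\in\mathring I$ such that $\La_l-\al_i$ is not admissible.}
\end{equation}
Let $r$ be the last position with $b_r>0$.

{\em Case} (A). Here \eqref{eq:b} applies to $2\le i\le n-1$. It says that if $b_{i+1}>0$, then
$i$ is odd and $b_i=1$. So $b$ has the stated form with $1\le t\le m$, and $t\le l$ because
$\mu-\La_m$ is admissible. Now apply \eqref{eq:two} to $a=\La_l-\be_1+\be_i$ for
$i=1,\dots,r-1$ in turn. Each time $a_{i+1}=0$. The first step multiplies the coefficient by
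$-q^{-l}[b_2]$, and the $i$-th step $(i>1)$ by $-q_i^{-1}[b_{i+1}]=q[b_{i+1}]$. The product is
$-q^{r-2-l}[b_r]$.

{\em Case} (B). Here \eqref{eq:b} applies to $i\ne l$. So $b$ has the stated form, and
$\mu=(2^{p-1},1^{r-p+1},0^{n-r})$. We pass from $\La_l$ to $\La_l-\beta$ by subtracting
$\al_l,\dots,\al_{r-1}$ and then $\al_{l-1},\dots,\al_p$. At each of these $r-p$ steps
$(a_i,a_{i+1})=(1,0)$ and $\mu_i=\mu_{i+1}=1$, so \eqref{eq:two} multiplies the coefficient by
$-q_i^{-1}=q$. \qed

\subsection{Going around the cycle}
Keep the hypotheses of Lemma \ref{lem:sing}, and put
\begin{equation*}
F=(f_0f_{n-1}\cdots f_r)(f_1f_2\cdots f_{p-1}),\qquad d_k=l+m-2k+2 .
\end{equation*}
The first bracket is $f_0$ if $r=n$, and the second is $1$ if $p=1$. The operator $F$ raises
weights by $\beta>0$.

\begin{prop}\label{prop:key}
The coefficient of the basis vector $\ket{\La_l,b+\beta}$ in $Fv$ is
\begin{equation*}
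y^{-1}[b_r]\,c(\La_l)\times
\begin{cases}
1-q^{-d_t}z^{-1}&\text{in case {\rm (A)}},\\
1-q^{d_p}z^{-1}&\text{in case {\rm (B)}}.
\end{cases}
\end{equation*}
\end{prop}
\pf Apply $F$ to a basis vector $\ket{a',b'}$ of weight $\mu$, and expand by \eqref{eq:f}.
A position $j>r$ is empty in both factors, so $f_j$ can act only on the factor on which
$f_{j-1}$ has acted. A position $j<p$ is odd and occupied in both factors, so $f_{j-1}$ can act
only on the factor on which $f_j$ has acted. Thus all the letters of $F$ act on the same
factor. The product of the corresponding $k_i$'s is $\omega_r\omega_p^{-1}$, and therefore
\begin{equation*}
F\ket{a',b'}=x^{-1}q_r^{b'_r}q_p^{-b'_p}[a'_r]\ket{a'+\beta,b'}
+y^{-1}[b'_r]\ket{a',b'+\beta}.
\end{equation*}
Since the $r$-th entry of $\La_l$ is $0$, the required coefficient is
\begin{equation*}
y^{-1}[b_r]\,c(\La_l)+x^{-1}q_r^{b_r-1}q_p^{-b_p-1}c(\La_l-\beta).
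\end{equation*}
Note that $q_r^{b_r-1}=q^{b_r-1}$, because $b_r=1$ if $r$ is odd. Now substitute the value of
$c(\La_l-\beta)$ from Lemma \ref{lem:sing}. In case (A), the exponent of $q$ in the second
term is
$$(b_r-1)-(m-t+1)+(r-2-l)=-d_t.$$
In case (B), we have $b_r=1$, $q_p^{-b_p-1}=-q$ and $r-p+1=d_p$. \qed

\subsection{Irreducibility}
Let
\begin{equation*}
\Sigma_{l,m}=\{\,q^{\pm(l+m-2t+2)}\mid 1\le t\le\min\{l,m\}\,\}.
\end{equation*}

\begin{thm}\label{thm:irr}
Let $\e$ be arbitrary. If $x/y\notin\Sigma_{l,m}$, then $\W_l(x)\ot\W_m(y)$ is irreducible.
In particular, $\W_l(1)\ot\W_m(1)$ is irreducible.
\end{thm}
\pf By \eqref{eq:rot} we may assume (A) or (B). Let $X$ be a non-zero submodule, and let
$v\in X$ be a non-zero vector of the largest weight $\mu$ occurring in $X$. Then $v$ is
singular. If $\mu\ne\La_l+\La_m$, then $Fv\neq0$ by Proposition \ref{prop:key}, and $Fv\in X$
has weight $\mu+\beta>\mu$, a contradiction. Hence $u_{l,m}\in X$.

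The set $\Sigma_{l,m}$ is stable under inversion. So if $X$ were proper, then the non-zero
submodule $X^\perp$ of $\cH(x^{-1},y^{-1})$ would contain $u_{l,m}$ as well. This contradicts
$g(\La_l,\La_m)\ne0$. Finally $1\notin\Sigma_{l,m}$, since $l+m-2t+2\ge2$. \qed

\section{$R$ matrix for modules of fundamental type}\label{sec:R}

In this section $\e$ is arbitrary.

\subsection{The natural representation}
Let $\V(x)=\W_1(x)$, $v_j=\ket{\be_j}$ and $\zeta=q-q^{-1}$. Define an operator $h$ on
$\V\ot\V$ by
\begin{equation*}
h(v_i\ot v_j)=
\begin{cases}
q_i\,v_i\ot v_i&(i=j),\\
v_j\ot v_i&(i<j),\\
v_j\ot v_i+\zeta\,v_i\ot v_j&(i>j).
\end{cases}
\end{equation*}
Then $h^2=\zeta h+1$, so $h$ has the eigenvalues $q$ and $-q^{-1}$. Put
$S(z)=(1-z)h+z\zeta$. This operator is invertible for $z\ne q^{\pm2}$, and
$S(q^2)=(1-q^2)(h-q)$. We write $h_k$ and $S_k(z)$ for the action on the $k$-th and $(k+1)$-st
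factors of a tensor power.

\begin{lem}\label{lem:S}
The map $S(x/y):\V(x)\ot\V(y)\to\V(y)\ot\V(x)$ is $\U(\e)$-linear, and
\begin{equation}\label{eq:YB1}
S_1(z)S_2(zz')S_1(z')=S_2(z')S_1(zz')S_2(z).
\end{equation}
\end{lem}
\pf For $i\ne j$, the map $S(z)$ sends $v_i\ot v_j$ to $(1-z)v_j\ot v_i$ plus a multiple of
$v_i\ot v_j$, which is $z\zeta$ if $i<j$ and $\zeta$ if $i>j$. Hence $S(x/y)$ commutes with the
rotation \eqref{eq:rot}, and it suffices to show, for all $\e$, that $h$ commutes with $e_1$
and $f_1$. As $h$ is self-adjoint for \eqref{eq:form}, we need only treat $e_1$. It acts by
\begin{equation*}
v_2\ot v_2\mapsto v_1\ot v_2+q_2v_2\ot v_1,\quad
v_1\ot v_2\mapsto q_1^{-1}v_1\ot v_1,\quad
v_2\ot v_1\mapsto v_1\ot v_1 ,
\end{equation*}
it replaces $v_2$ by $v_1$ in $v_2\ot v_j$ and $v_j\ot v_2$ for $j>2$, and it kills the other
basis vectors. In each case $he_1=e_1h$ follows from $q_j-q_j^{-1}=\zeta$.

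Let $D=h_1h_2h_1-h_2h_1h_2$. Expanding with $h^2=\zeta h+1$, we find that the two sides of
\eqref{eq:YB1} differ by $(1-z)(1-z')(1-zz')D$, and that
$h_1D+Dh_2=\zeta D=h_2D+Dh_1$. So $\ker D$ is stable under $h_1$ and $h_2$. It contains
$v_i\ot v_j\ot v_k$ for $i\le j\le k$, since on this vector every factor in the two products
acts on a weakly increasing pair. These vectors generate $\V^{\ot3}$ under $h_1$ and $h_2$.
Hence $D=0$. \qed

\subsection{Fusion}
For a sequence $\bx=(x_1,\dots,x_l)$, write $\V(\bx)=\V(x_1)\ot\dots\ot\V(x_l)$.

\begin{lem}\label{lem:pi}
Let $\bx=(xq^{1-l},xq^{3-l},\dots,xq^{l-1})$. The map $\pi_l:\V(\bx)\to\W_l(x)$ given by
\begin{equation*}
\pi_l(v_{j_1}\ot\dots\ot v_{j_l})
=q^{-\#\{(s,s')\,\mid\,s<s',\ j_s<j_{s'}\}}\ket{\be_{j_1}+\dots+\be_{j_l}}
\end{equation*}
is a surjective $\U(\e)$-linear map, with kernel $\sum_{k=1}^{l-1}{\rm Im}\,S_k(q^2)$.
\end{lem}
\pf The image of $h-q$ is spanned by $v_i\ot v_j-q^{-1}v_j\ot v_i$ for $i<j$ and by
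$v_i\ot v_i$ for odd $i$. So $\pi_l$ kills the stated sum. Modulo this sum, $\V(\bx)$ is
spanned by the weakly increasing tensors without a repeated odd letter, and $\pi_l$ maps these
to a basis. This gives the surjectivity and the kernel.

We have $\pi_{l+1}=\sigma\circ(\pi_l\ot1)$, where
\begin{equation*}
\sigma:\W_l(xq^{-1})\ot\V(xq^l)\to\W_{l+1}(x),\qquad
\ket a\ot v_j\mapsto\gamma_j(a)\ket{a+\be_j},
\end{equation*}
and $\gamma_j(a)=q^{-(a_1+\dots+a_{j-1})}$. By induction it is enough to show that $\sigma$ is
$\U(\e)$-linear. For $i\in I$ we have
$\gamma_j(a\pm\al_i)=q^{\pm(\de_{i0}-\de_{j,i+1})}\gamma_j(a)$ and
$\gamma_{i+1}(a)=q^{l\de_{i0}-a_i}\gamma_i(a)$, where $\gamma_0=\gamma_n$. Hence \eqref{eq:e}
and \eqref{eq:f} give
\begin{align*}
\sigma(e_i(\ket a\ot v_j))&=x^{\de_{i0}}\gamma_j(a)\ket{a+\be_j+\al_i}\times
\begin{cases}[a_{i+1}]&(j\ne i+1),\\ q^{-1}[a_j]+q_j^{a_j}&(j=i+1),\end{cases}\\
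\sigma(f_i(\ket a\ot v_j))&=x^{-\de_{i0}}\gamma_j(a)\ket{a+\be_j-\al_i}\times
\begin{cases}[a_i]&(j\not\equiv i),\\ q_j[a_j]+q^{-a_j}&(j\equiv i).\end{cases}
\end{align*}
(We have dropped a factor $(q/q_i)^{a_i}$ in the first formula and a factor $q/q_{i+1}$ in the
second, both for $j=i+1$. They equal $1$ whenever the label on the right is admissible.)
Both $q^{-1}[a_j]+q_j^{a_j}$ and $q_j[a_j]+q^{-a_j}$ equal $[a_j+1]$ if $a+\be_j$ is
admissible, and $0$ otherwise. So the right sides are $e_i\sigma(\ket a\ot v_j)$ and
$f_i\sigma(\ket a\ot v_j)$. \qed

\subsection{Existence and uniqueness}
Let $P$ denote the flip of two tensor factors, and $\Delta^{\rm op}=P\Delta P$.

\begin{thm}\label{thm:R}
Let $\e$ be arbitrary and $z=x/y\notin\Sigma_{l,m}$. There is a unique linear operator $R(z)$
on $\W_l(x)\ot\W_m(y)$ such that
\begin{equation*}
R(z)\circ\Delta(w)=\Delta^{\rm op}(w)\circ R(z)\quad(w\in\U(\e)),\qquad R(z)u_{l,m}=u_{l,m}.
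\end{equation*}
Its matrix depends only on $z$, and is rational in $z$. These operators satisfy the
Yang-Baxter equation
\begin{equation*}
R_{12}(x_1/x_2)R_{13}(x_1/x_3)R_{23}(x_2/x_3)=R_{23}(x_2/x_3)R_{13}(x_1/x_3)R_{12}(x_1/x_2)
\end{equation*}
on $\W_{l_1}(x_1)\ot\W_{l_2}(x_2)\ot\W_{l_3}(x_3)$, whenever $x_i/x_j\notin\Sigma_{l_i,l_j}$
for $i<j$.
\end{thm}
\pf The conditions say that $\check R(z)=PR(z)$ is a homomorphism from $\W_l(x)\ot\W_m(y)$ to
$\W_m(y)\ot\W_l(x)$ sending $u_{l,m}$ to $u_{m,l}$. It is unique, because $u_{l,m}$ generates
the source by Theorem \ref{thm:irr}.

Any permutation of the factors in a tensor product of modules $\V(x_i)$ gives a homomorphism,
obtained by composing the maps $S_k(x_i/x_j)$ along a reduced word. By \eqref{eq:YB1} it does
not depend on the reduced word. Let $\bx$ and $\by$ be the sequences attached to $(l,x)$ and
$(m,y)$ in Lemma \ref{lem:pi}, and let $S_{\bx,\by}:\V(\bx)\ot\V(\by)\to\V(\by)\ot\V(\bx)$
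correspond to the exchange of the two blocks. Let $\bx'$ be $\bx$ with the $k$-th and
$(k+1)$-st entries exchanged. Since $x_{k+1}/x_k=q^2$, we have
\begin{equation*}
S_{\bx,\by}\circ(S_k(q^2)\ot1)=(1\ot S_k(q^2))\circ S_{\bx',\by},
\end{equation*}
the two sides coming from reduced words of the same permutation. The same holds for $\by$.
By Lemma \ref{lem:pi}, $S_{\bx,\by}$ therefore maps $\ker(\pi_l\ot\pi_m)$ into
$\ker(\pi_m\ot\pi_l)$, and induces a homomorphism
\begin{equation*}
S_{l,m}(z):\W_l(x)\ot\W_m(y)\longrightarrow\W_m(y)\ot\W_l(x),
\end{equation*}
whose matrix is polynomial in $z$. For all but finitely many $z$ the map $S_{\bx,\by}$ is
bijective, so $S_{l,m}(z)$ is surjective. Thus $S_{l,m}(z)u_{l,m}=\varphi(z)u_{m,l}$ with a
non-zero polynomial $\varphi$, and we put $\check R(z)=S_{l,m}(z)/\varphi(z)$.

Suppose that $\check R(z)$ had a pole of order $k>0$ at some
$z_0\in\Bbbk^\times\setminus\Sigma_{l,m}$. Then the value of $(z-z_0)^k\check R(z)$ at $z_0$
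would be a non-zero homomorphism killing $u_{l,m}$, contrary to Theorem \ref{thm:irr}. So
$\check R(z)$ is defined for all $z\notin\Sigma_{l,m}$.

Finally, write the Yang-Baxter equation in terms of $\check R$. Up to the same three scalar
factors, both sides are induced by the homomorphism attached to the permutation which reverses
the order of three blocks. Hence they are equal as rational functions. \qed

\begin{rem}{\rm
If $\e_1=0$, then $u_{l,m}=\ket{l\be_1}\ot\ket{m\be_1}$, which is the normalization in
\cite[Theorem 4.10]{KY}. For any even position $i$, the proof works equally with
$\ket{l\be_i}\ot\ket{m\be_i}$ in place of $u_{l,m}$, since this vector also spans its weight
space.}
\end{rem}

\section{Spectral decomposition}\label{sec:spec}

Assume that $\e_1=0$. Let $\mathring\U(\e)$ be the subalgebra generated by the
$\omega_j^{\pm1}$ and by $e_i,f_i$ for $i\in\mathring I$. Its action on $\cH=\cH(x,y)$ does not
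depend on $x,y$. Put $t_0=\min\{l,m\}$ if $M\ge2$, and $t_0=\min\{l,m,n-1\}$ if $M=1$. There is
exactly one admissible $b$ as in Lemma \ref{lem:sing}(A) for each $1\le t\le t_0$, and none for
other $t$. Let $\mu^{(t)}=\La_l+b$ be the corresponding weight, and $\mu^{(0)}=(l+m)\be_1$.

\begin{lem}\label{lem:dec}
For $0\le t\le t_0$ there is a unique singular vector $\xi_t$ of weight $\mu^{(t)}$ with
$c(\La_l)=1$. The $\mathring\U(\e)$-modules $\mathring\U(\e)\xi_t$ are irreducible, and $\cH$
is their direct sum.
\end{lem}
\pf By Lemma \ref{lem:sing}, a singular vector has one of the weights $\mu^{(t)}$, and is
determined by its weight and $c(\La_l)$. We have $\xi_0=u_{l,m}$. For $t\ge1$, and for $a$ and
$\mu^{(t)}-a$ admissible, put $k=l-a_1$ and
\begin{equation*}
c(a)=(-1)^k\,q^{\binom k2-lk+\binom{a_r}2+\sum_{j=2}^r(j-2)a_j}\,
\frac{[b_r]!}{[a_r]!\,[b_r-a_r]!}.
\end{equation*}
The resulting vector is killed by $e_i$ for $r\le i\le n-1$, because of its weight. Let $i<r$.
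In a basis vector of weight $\mu^{(t)}+\al_i$, the position $i$ is occupied in both factors
(for $i=1$ because $t-1<\min\{l,m\}$), and the position $i+1$ is empty if it is odd. So all
the equations for $e_i$ are instances of \eqref{eq:two} with both labels admissible, and the
above $c(a)$ satisfies them. This gives $\xi_t$.

For real $q>0$, the sign of $g(a,b)$ depends only on $a+b$. So the form \eqref{eq:form} is
anisotropic on each weight space, and $\cH$ is semisimple over $\mathring\U(\e)$ by Lemma
\ref{lem:dual}. An irreducible summand contains a singular vector, whose weight is necessarily
the largest weight of that summand. Hence the summands correspond bijectively to the vectors
$\xi_t$. \qed\vskip 2mm

Define $\xi'_t\in\W_m(y)\ot\W_l(x)$ in the same way. For $z\notin\Sigma_{l,m}$, the
isomorphism $PR(z)$ sends $\xi_t$ to $\rho_t(z)\xi'_t$ for some $\rho_t(z)\ne0$, and
$\rho_0(z)=1$. In particular there are $\mathring\U(\e)$-linear maps $\mathcal P_t$ with
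$\mathcal P_t\xi_s=\de_{st}\xi'_t$. We can now recover the formula of \cite[Theorem 5.2]{KY}
for $\e_1=0$.

\begin{thm}\label{thm:spec}
We have
\begin{equation*}
PR(z)=\sum_{t=0}^{t_0}\left(\prod_{i=1}^t
\frac{1-q^{l+m-2i+2}z}{z-q^{l+m-2i+2}}\right)\mathcal P_t .
\end{equation*}
\end{thm}
\pf Let $t\ge1$ and $F=f_0f_{n-1}\cdots f_r$. The vector $F\xi_t$ has weight $\mu^{(t-1)}$. It
is killed by $e_i$ for $1\le i<r$, since these commute with $F$, and for $r\le i\le n-1$
because of its weight. So it is a multiple of $\xi_{t-1}$, and Proposition \ref{prop:key} gives
\begin{equation*}
F\xi_t=y^{-1}[b_r](1-q^{-d_t}z^{-1})\,\xi_{t-1},\qquad
F\xi'_t=x^{-1}[b_r](1-q^{-d_t}z)\,\xi'_{t-1}.
\end{equation*}
As $PR(z)$ commutes with $F$, we obtain $\rho_t/\rho_{t-1}=(1-q^{d_t}z)/(z-q^{d_t})$. \qed

\begin{rem}{\rm
For $1\le t\le t_0$, the operator $PR(z)$ is regular at $z=q^{-d_t}$, where it kills $\xi_t$
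but not $\xi_0$. So $\cH(x,y)$ is reducible for $z=q^{-d_t}$, and by Lemma \ref{lem:dual} also
for $z=q^{d_t}$. When $M\ge2$, the condition in Theorem \ref{thm:irr} is therefore necessary as
well as sufficient.}
\end{rem}

\end{document}
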